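\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\T{\mathbb T}
\newcommand\calH{\mathcal H}
\newcommand\calM{\mathcal M}
\newcommand\calB{\mathcal B}
\newcommand\calA{\mathcal A}
\newcommand\calD{\mathcal D}
\newcommand\e{\varepsilon}
\newcommand\rel{\mathrm{rel}}
\newcommand\loc{\mathrm{loc}}
\newcommand\sym{\mathrm{sym}}
\newcommand\LL{\llcorner}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\curl{curl}
\DeclareMathOperator\Div{div}
\DeclareMathOperator\osc{osc}
\DeclareMathOperator\sign{sign}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\LARGE Singular kernels and line tension without\\[1mm]
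positivity, planarity or diluteness}\\[4mm]
Claude. Autonomous unpublished manuscript\\[4mm]
\begin{minipage}{0.85\textwidth}\small
Conti, Garroni and M\"uller identified the sharp-interface limit of a
vector-valued phase field model for dislocations in a plane, for pointwise
positive kernels of $H^{1/2}$ type. We extend their theorem to every dimension
and to kernels which change sign. We then let the dislocations leave the plane,
and derive the relaxed line-tension energy from three-dimensional linear
elasticity with no diluteness assumption. The only hypothesis is the presence of
a very weak core energy, and we determine exactly how weak it may be. Both proofs
use a quantity which is monotone in the length scale and which is constant only
for a single flat interface or a single straight line.
\end{minipage}
\end{center}

\section{Introduction}
\subsection{The result for the phase field model}

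Let $n\ge2$ and let $\Omega$ be a bounded Lipschitz domain in $\R^n$ or the
torus $\T^n=\R^n/\Z^n$. Writing $L=\ln(1/\e)$, we study for $u:\Omega\to\R^N$
the functional
\begin{gather*}
E_\e[u]=\frac1L\Big(I(u)+\frac1\e\int_\Omega\dist^2(u,\Z^N)\,dx\Big),\\
I(u)=\int_\Omega\int_\Omega\Gamma(x-y)(u(x)-u(y))\cdot(u(x)-u(y))\,dy\,dx .
\end{gather*}
Here $\Gamma(z)=|z|^{-n-1}\hat\Gamma(z/|z|)$ with
$\hat\Gamma\in L^\infty(S^{n-1};\R^{N\times N}_\sym)$, which we may take to be
even. On the torus the inner integral runs over $\R^n$. We denote by
$|u|_{1/2}^2$ the value of $I(u)$ for $\hat\Gamma=\mathrm{Id}$, and set
$E_\e[u]=\infty$ if it is infinite. A flat interface with normal $\nu$ and jump
$b$ has the energy density
\[
\gamma_0(\nu,b)=\int_{S^{n-1}}|\theta\cdot\nu|\,\hat\Gamma(\theta)b\cdot b\,d\calH^{n-1}(\theta).
\]
Let $E_0[u,\Omega]=\int_{J_u}\gamma_0(\nu,[u])\,d\calH^{n-1}$ on
$BV(\Omega;\Z^N)$, and $E_0=\infty$ elsewhere. Let $E_0^\rel[\cdot,\Omega]$ be
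its lower semicontinuous envelope in $L^1(\Omega)$. We impose no sign on
$\hat\Gamma$, and ask instead that
\begin{gather}
\gamma_0(\nu,b)>0\quad\text{for all }\nu\in S^{n-1},\ b\in\R^N\setminus\{0\},\label{H1}\\
I(u)\ge c\,|u|_{1/2}^2\quad\text{for some $c>0$ and all }u\in H^{1/2}(\Omega;\R^N).\label{H2}
\end{gather}
On the torus these two conditions are equivalent, see \eqref{symbol}.

\begin{theorem}\label{thmA}
Assume \eqref{H1} and, if $\Omega$ is not the torus, \eqref{H2}. Then
$\Gamma\text{-}\lim_{\e\to0}E_\e=E_0^\rel$ in $L^1(\Omega)$. If $\e_j\to0$ and
$E_{\e_j}[u_j]$ is bounded, then there are $c_j\in\Z^N$ such that a subsequence
of $u_j-c_j$ converges in $L^1_\loc(\Omega)$ to an element of $BV(\Omega;\Z^N)$.
\end{theorem}

Functionals of this type were first studied by Alberti, Bouchitt\'e and Seppecher
\cite{ABS} for scalar $u$ and two wells. Infinitely many wells were treated in
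\cite{GM}; see \cite{GP} for recent scalar results in any dimension. For vectorial
$u$, Cacace and Garroni \cite{CG} showed that interfaces develop microstructure.
Conti, Garroni and M\"uller \cite[Theorem 1.1]{CGM} then identified the limit for
$n=2$ and $\hat\Gamma\ge c\,\mathrm{Id}$. Their hypothesis implies \eqref{H1} and
\eqref{H2}, and their limit is the envelope $E_0^\rel$ \cite[Remark 2.2]{CGM}, so
Theorem~\ref{thmA} contains their result. Later work deals with a higher energy
regime \cite{CGM2}, and with parallel slip planes in anisotropic crystals
\cite{Gl}. It concerns two-dimensional phase fields, and \cite{Gl} may overlap
with the case $n=2$ of Theorem~\ref{thmA}.

Condition \eqref{H1} is much weaker than positivity of the kernel. For $n=2$,
$N=1$ and $\hat\Gamma=1+\lambda\cos2\theta$ it holds when $|\lambda|<3$, whereas
$\hat\Gamma>0$ requires $|\lambda|<1$.

\subsection{The result for dislocations in three dimensions}

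For $n=2$ the functional $E_\e$ describes dislocations confined to one slip plane
of an elastic crystal \cite{KCO}. We now remove this confinement. Let
$\calB\subset\R^3$ be a lattice of rank three. For $U\subset\R^3$ open,
$\calM(U)$ is the set of finite measures
\[
\mu=b\otimes t\,\calH^1\LL\gamma,\qquad\Div\mu=0\text{ in }U,
\]
where $\gamma$ is $1$-rectifiable with unit tangent $t$ and $b:\gamma\to\calB$.
The elasticity tensor $\C$ is symmetric, vanishes on skew matrices and is positive
definite on symmetric ones. We write $|\beta|_\C^2=\frac12\C\beta\cdot\beta$. Fix
$\varphi\in C_c^\infty(B_1;[0,\infty))$ with integral one, and let
$\varphi_\e=\e^{-3}\varphi(\cdot/\e)$ and
$\Omega_\e=\{x\in\Omega:\dist(x,\partial\Omega)>\e\}$. For $\mu\in\calM(\Omega)$ set
\begin{gather*}
W_\e(\mu)=\inf\Big\{\int_{\Omega_\e}|\beta|_\C^2\,dx:\ \beta\in L^2_\loc(\Omega_\e;\R^{3\times3}),\
\curl\beta=\mu*\varphi_\e\Big\},\\
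F_\e[\mu]=\frac1L\big(W_\e(\mu)+\kappa_\e|\mu|(\Omega)\big),\qquad 0\le\kappa_\e\le1 .
\end{gather*}
The last term is a core energy. The usual choice is $\kappa_\e=1$.

Let $\beta_{b,t}$ be the strain of a straight dislocation. It is invariant along
$t$, homogeneous of degree $-1$, and solves
$\curl\beta_{b,t}=b\otimes t\,\calH^1\LL\R t$ and $\Div\C\beta_{b,t}=0$. Set
\[
\psi_0(b,t)=\int_{S^2\cap t^\perp}|\beta_{b,t}|_\C^2\,d\calH^1,\qquad
F_0[\mu,U]=\int_{\gamma\cap U}\psi_0(b,t)\,d\calH^1 .
\]
We denote by $\psi_0^\rel$ the $\calH^1$-elliptic envelope of $\psi_0$ from
\cite{CGMas}, and by $F_0^\rel$ the corresponding functional. We say that
$\mu_j\to\mu$ if $\|\mu_j-\mu\|_V\to0$ for all open $V\subset\subset\Omega$, where
\[
\|\mu\|_V=\sup\{\langle\mu,\zeta\rangle:\ \zeta\in C_c^\infty(V;\R^{3\times3}),\ \|D\zeta\|_\infty\le1\}.
\]

\begin{theorem}\label{thmB}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain with
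$\R^3\setminus\overline\Omega$ connected.
\begin{enumerate}
\item[(i)] Suppose that $\ln(1/\kappa_\e)/\ln(1/\e)\to0$. Then every sequence with
$\e_j\to0$ and $F_{\e_j}[\mu_j]$ bounded has a subsequence converging to an
element of $\calM(\Omega)$, and
\[
\Gamma\text{-}\lim_{\e\to0}F_\e=F_0^\rel[\cdot,\Omega]\quad\text{on }\calM(\Omega).
\]
\item[(ii)] Suppose that $\kappa_{\e_j}\le\e_j^a$ for some $a\in(0,1)$ and some
sequence $\e_j\to0$. Then
$\Gamma\text{-}\limsup_jF_{\e_j}\le(1-a/3)F_0^\rel[\cdot,\Omega]$.
\end{enumerate}
The condition in (i) is therefore necessary and sufficient for
$\Gamma$-convergence to $F_0^\rel$.
\end{theorem}

The limit $F_0^\rel$ was derived by Conti, Garroni and Ortiz \cite{CGO} for
\emph{dilute} dislocations, that is, polygonal networks with lower bounds on the
lengths, distances and angles of the segments. Diluteness is also assumed in the
extensions to nonlinear and discrete models \cite{GMS,CGMar,CGO2}. For point
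dislocations in a cross-section it was removed in \cite{DGP,Gi}. Whether it can
be removed in three dimensions is raised as an open question in the introduction
of \cite{CGMar}, where the planar theorem of \cite{CGM} is described as an
intermediate step. The obstacles named there are the relaxation of the line
tension and the degeneracy of $\C$, which prevent a direct use of the slicing
arguments for Ginzburg--Landau energies \cite{ABO}. Theorem~\ref{thmB} answers
the question for linear elasticity with a mollified dislocation density. We do not
treat the core cut-off regularization or nonlinear energies.

\section{Outline of the proof}

The upper bounds and Theorem~\ref{thmB}(ii) are proved in
Section~\ref{secupper}. The lower bound in Theorem~\ref{thmA} occupies
Sections~\ref{secscale} and \ref{secflat}, which also serve as a model for the
three-dimensional argument. Compactness and the lower bound in
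Theorem~\ref{thmB}(i) follow from the next statement, which is proved in
Sections~\ref{secflux}--\ref{secconcl}.

\begin{theorem}\label{thmC}
Let $\e_j\to0$, $L_j=\ln(1/\e_j)$ and $\mu_j\in\calM(\Omega)$. Assume that
$W_{\e_j}(\mu_j)/L_j\to W<\infty$ and $\ln(1+|\mu_j|(\Omega))=o(L_j)$. Then a
subsequence converges to some $\mu\in\calM(\Omega)$, and
$F_0^\rel[\mu,\Omega]\le W$.
\end{theorem}

From \cite{CGM} we take the principle that the energy is an average over about $L$
length scales, most of which carry no microstructure. We split the energy with
Calder\'on's formula, which needs no positivity of the kernel. To detect
microstructure we count nonzero jumps along segments, or fluxes through squares,
with a strictly subadditive cost. The count increases under subdivision, so if it
is bounded its increments are small on most scales. Vanishing increments force a
single hyperplane or a single line.

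In three dimensions the main difficulty is to bound this count. The energy
controls only the symmetric part of $\beta$, and a wall of dislocations costs
almost nothing on scales larger than its spacing. We give a flux $g$ the cost
$|g|^{3/4}$. With a concave cost, any configuration that is not seen by the energy
makes the count grow geometrically towards small scales. This is incompatible with
a total mass of size $\e^{-o(1)}$. The exponent must exceed $2/3$ for the count to
give compactness.

Several other tools are borrowed. Concave costs of the multiplicity are familiar
from branched transport \cite{Xia}. Randomly shifted grids are used as in the
deformation theorem \cite{Fe} and in \cite{ABO,CGM}. The growth of balls in
Section~\ref{secconcl} is due to Jerrard and Sandier \cite{Je,Sa}.

\begin{remark}\label{known}\rm
We use the following known results.
\begin{enumerate}
\item[(a)] \cite{CGMas} Let $\omega$ be bounded and Lipschitz. The class
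$\calM(\omega)$ is closed under weak-$*$ limits with bounded mass, and on it
$F_0^\rel[\cdot,\omega]$ is the weak-$*$ lower semicontinuous envelope of
$F_0[\cdot,\omega]$. The function $\psi_0^\rel\le\psi_0$ is subadditive in $b$,
and $c|b|\le\psi_0^\rel(b,t)\le C|b|$.
\item[(b)] \cite{CGMas} For $\Omega$ as in Theorem~\ref{thmB}, each
$\mu\in\calM(\Omega)$ has an extension in $\calM(\R^3)$ with
$|\mu|(\partial\Omega)=0$. For $\mu\in\calM(\R^3)$ and $\eta>0$ there are a
polygonal $S\in\calM(\R^3)$ and a $C^1$ diffeomorphism $f$ with
$\|f-\mathrm{id}\|_{C^1}\le\eta$ and $|f_\sharp\mu-S|(\R^3)\le\eta$.
\item[(c)] \cite{CGO}, \cite[Section 2]{CGMar} There is a kernel $G$, smooth away
from $0$ and homogeneous of degree $-2$, such that $\curl(G*\mu)=\mu$ for
$\mu\in\calM(\R^3)$ and $\beta_{b,t}=G*(b\otimes t\,\calH^1\LL\R t)$. The function
$\psi_0$ is continuous, and $c|b|^2\le\psi_0(b,t)\le C|b|^2$.
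\item[(d)] A normal $1$-current is rectifiable if its slices by almost all planes
orthogonal to the coordinate axes are finite sums of Dirac masses \cite{Wh}. An
integral $1$-current is a countable sum of simple Lipschitz curves, with no
cancellation of mass or of boundary mass \cite[4.2.25]{Fe}.
\end{enumerate}
\end{remark}

For a kernel $k$ on $\R^n$ we write $k_r=r^{-n}k(\cdot/r)$. We set
$\Delta_hf=f(\cdot+h)-f$, $Q=(0,1)^n$ and $\varpi=\chi_Q*\chi_Q$. The weight
$\varpi$ is Lipschitz, is positive exactly on $2Q$, and satisfies
\begin{equation}\label{weight}
\int_Q\chi_{x+Q}\,dx=\varpi,\qquad\sum_{z\in\Z^n}\varpi(\cdot-z)=1 .
\end{equation}
We often drop the index $j$ of a sequence. A parameter $\delta\in(0,1/3)$ is fixed
until the end of each proof.

\section{Scale decomposition of the nonlocal term}\label{secscale}

On $\R^n$ and on $\T^n$ the form $I$ has the Fourier symbol
\begin{equation}\label{symbol}
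A(\xi)=\int_{\R^n}|e^{i\xi\cdot z}-1|^2\,\Gamma(z)\,dz
=\pi\int_{S^{n-1}}|\xi\cdot\theta|\,\hat\Gamma(\theta)\,d\calH^{n-1}.
\end{equation}
Thus $A$ is continuous, even and $1$-homogeneous, and
$A(\nu)b\cdot b=\pi\gamma_0(\nu,b)$.

\begin{lemma}\label{lemk}
There is $k\in C_c^\infty(B_1;\R^{N\times N})$ with mean zero and the following
properties.
\begin{enumerate}
\item[(i)] On $\R^n$ and on $\T^n$ one has
$\int_0^\infty\|k_r*u\|_{L^2}^2\,r^{-2}dr\le I(u)$.
\item[(ii)] If $u=b\chi_{\{x\cdot\nu>0\}}$, then
$\int_\R|k*u|^2(\rho\nu)\,d\rho\ge(1-\delta)\gamma_0(\nu,b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For real, even $k$ let $A_k(\xi)=\int_0^\infty\hat k(r\xi)^T\hat k(r\xi)\,r^{-2}dr$.
By Plancherel's theorem the left side of (i) has the symbol $A_k$, and the left
side of (ii) equals $\pi^{-1}A_k(\nu)b\cdot b$. So we need
$(1-\delta)A\le A_k\le A$ on $S^{n-1}$.

Choose a smooth even symmetric $A_1$ on the sphere with
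$(1-2\delta/3)A\le A_1\le(1-\delta/3)A$. Choose $\eta\in C_c^\infty(0,\infty)$ with
$\int\eta^2r^{-2}dr=1$. The Schwartz function $k'$ with Fourier transform
$\eta(|\xi|)A_1^{1/2}(\xi/|\xi|)$ has $A_{k'}=A_1$ on the sphere. Approximate it
by an even $k\in C_c^\infty$ with mean zero, so that
$|\hat k-\hat k'|/\min\{1,|\xi|\}$ is uniformly small. Then $A_k$ is uniformly
close to $A_1$. Replacing $k$ by $\lambda^{-1/2}k_\lambda$ does not change $A_k$,
and for small $\lambda$ it brings the support into $B_1$.
\end{proof}

From now on let $E_{\e_j}[u_j]$ be bounded. Let $\omega'\subset\subset\Omega$ be a
smooth domain, and let $\zeta\in C_c^\infty(\Omega)$ equal $1$ on $\omega'$ and be
such that $\zeta^2+\tilde\zeta^2=1$ for a smooth $\tilde\zeta$. On the torus we
take $\omega'=\Omega$ and $\zeta=1$.

\begin{lemma}\label{lemloc}
If $u_j$ converges in $L^1_\loc$, then
$\int_0^\infty\|k_r*(\zeta u_j)\|_{L^2}^2\,r^{-2}dr\le I(u_j)+o(L_j)$.
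\end{lemma}
\begin{proof}
Only the case of a domain needs proof. Expanding the squares gives the usual
localization formula
\[
I(\zeta u)+I(\tilde\zeta u)-I(u)=\int_\Omega\int_\Omega
\big(|\zeta(x)-\zeta(y)|^2+|\tilde\zeta(x)-\tilde\zeta(y)|^2\big)\,
\Gamma(x-y)u(x)\cdot u(y)\,dy\,dx .
\]
The right side is at most $C\|u\|_{L^2}^2$, and $I(\tilde\zeta u)\ge0$. Replacing
$\Omega$ by $\R^n$ in $I(\zeta u)$ also changes it by at most $C\|u\|^2_{L^2}$.
The sequence $u_j/\sqrt{L_j}$ is bounded in $H^{1/2}(\Omega)$ and tends to $0$ in
$L^1_\loc$. By compact embedding, $\|u_j\|_{L^2}^2=o(L_j)$. Now apply
Lemma~\ref{lemk}(i).
\end{proof}

Set $m_u(r)=r^{-n-1}\int_{|h|<r}\int|\Delta_hu|^2\,dx\,dh$, where $x$ and $x+h$
lie in the domain of $u$. Then
\begin{equation}\label{mu}
\int_0^\infty m_u(r)\,\frac{dr}r\le C|u|_{1/2}^2\le CL,\qquad
m_u(r)\le2^{n+1}m_u(r')\quad\text{for }r\le r'\le2r .
\end{equation}
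The next lemma is a version of \cite[Proposition 4.1]{CGM}.

\begin{lemma}\label{lemBV}
For large $j$ there is $v_j\in BV(\omega';\Z^N)$ with $|Dv_j|(\omega')\le C/\delta$
and $\|u_j-v_j\|_{L^2(\omega')}^2\le C\e_j^{1-\delta}/\delta$. The constant does
not depend on $\omega'$.
\end{lemma}
\begin{proof}
By \eqref{mu} there is $\sigma\in[\e^{1-\delta/2},\e^{1-\delta}]$ with
$1/\sigma\in\mathbb N$ and $m_u(2n\sigma)\le C/\delta$. On each cube $q$ of the
grid $\sigma\Z^n$ that meets $\omega'$, let $v=v_q$ be a lattice point closest to
the mean $u_q$ of $u$. Since $|u_q-v_q|\le|u-u_q|+\dist(u,\Z^N)$ pointwise,
\[
\sum_q\|u-v_q\|_{L^2(q)}^2\le C\sigma m_u(2n\sigma)+C\e L\le C\sigma/\delta .
\]
For adjacent cubes, $\sigma^n|v_q-v_{q'}|^2$ is bounded by a multiple of
\[
\|u-v\|^2_{L^2(q\cup q')}+\sigma^{-n}\int_q\int_{q'}|u(x)-u(y)|^2\,dy\,dx .
\]
We sum over these pairs and use $|v_q-v_{q'}|\le|v_q-v_{q'}|^2$.
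\end{proof}

The compactness statement in Theorem~\ref{thmA} follows from this lemma,
Poincar\'e's inequality and compactness in $BV$, on exhausting $\Omega$ by sets
$\omega'$.

\section{Approximation by flat interfaces and the first lower bound}\label{secflat}

For $v$ with values in $\Z^N$ we define the defect
\[
d(x,h)=\mathbf 1_{v(x+h)\ne v(x)}+\mathbf 1_{v(x-h)\ne v(x)}-\mathbf 1_{v(x+h)\ne v(x-h)}\ge0 .
\]
It vanishes exactly when $v(x)\in\{v(x+h),v(x-h)\}$. We call a function
\emph{flat} if it has the form $a+b\chi_H$ with $a,b\in\Z^N$ and $H$ a half-space.
Let $B=B_{10n}$, and let $\calD(v)$ be the integral of $d$ over all $(x,h)$ with
$x\pm h\in B$.

\begin{lemma}\label{lemflat}
If $\calD(v)=0$, then $v$ is flat in $B$.
\end{lemma}
\begin{proof}
For $\Sigma\subset\Z^N$ let $E_\Sigma$ be the set of points of $B$ at which
$\{v\in\Sigma\}$ has density one. Let $y,y'\in E_\Sigma$, possibly equal. For every
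$x$ close to their midpoint, the set of $h$ with $v(x\pm h)\in\Sigma$ has positive
measure. Hence $v\in\Sigma$ almost everywhere near the midpoint. It follows that
$E_\Sigma$ is open and convex.

The same holds for the complement of $\Sigma$. So $E_\Sigma$ is empty or is the
intersection of $B$ with a half-space. If $v$ takes two different values, their
level sets are two disjoint sets of this type whose union is convex up to a null
set. They must be bounded by the same hyperplane, and so they fill $B$.
\end{proof}

\begin{proposition}\label{proplocA}
For every $\theta\in(0,1)$ there are $\tau\in(0,1)$ and $C_*$ with the following
property. For all $v\in BV(B;\Z^N)$ and $\lambda\in[\tau/2,\tau]$ there is a flat
$w$ such that
\begin{multline*}
(1-\delta)\int_{J_w}\varpi\,\gamma_0(\nu,[w])\,d\calH^{n-1}+\frac1\theta\|v-w\|_{L^1(2Q)}\\
\le\frac1\lambda\int\varpi|k_\lambda*v|^2dx+\theta\big(|Dv|(B)+\osc^2v\big)+C_*\calD(v).
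\end{multline*}
Here $\osc^2v=\int_B\int_B|v(x)-v(y)|^2\,dx\,dy$.
\end{proposition}
\begin{proof}
For a suitable constant $w\in\Z^N$ we have
$\theta^{-1}\|v-w\|_{L^1(B)}\le\theta\osc^2v+C\theta^{-3}$. This settles the case
$|Dv|(B)\ge A_1:=C\theta^{-4}$. If $w$ is a componentwise integer median of $v$,
then the Sobolev--Poincar\'e inequality gives
\[
\|v-w\|_{L^1(B)}\le\int_B|v-w|^{n/(n-1)}dx\le C|Dv|(B)^{n/(n-1)} .
\]
This settles the case $|Dv|(B)\le A_0$, for a small $A_0(\theta)>0$. It also shows
that in the remaining range the left side can be made smaller than a constant
depending only on $\theta$.

Let $w$ be flat with $|Dw|(B)\le A_1$ and suppose that $J_w$ meets $2Q$. Then
$|[w]|\le CA_1$. Since $\varpi$ is Lipschitz, Lemma~\ref{lemk}(ii) yields
\begin{equation}\label{flaten}
(1-\delta)\int_{J_w}\varpi\,\gamma_0(\nu,[w])\,d\calH^{n-1}
\le\frac1\lambda\int\varpi|k_\lambda*w|^2dx+C\lambda A_1^2 .
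\end{equation}
This is trivially true if $J_w$ misses $2Q$. Fix $\tau$ with
$C\tau A_1^2\le\theta A_0/2$.

If no $C_*$ works, there are counterexamples $(v_i,\lambda_i)$ with
$A_0\le|Dv_i|(B)\le A_1$ and $\calD(v_i)\to0$. After subtracting lattice constants
and passing to a subsequence, $\lambda_i\to\lambda$ and $v_i\to w$ in $L^1(B)$ and
almost everywhere. Then $\calD(w)=0$, so $w$ is flat. Moreover
$k_{\lambda_i}*v_i\to k_\lambda*w$ uniformly on $2Q$. By \eqref{flaten} this $w$
satisfies the assertion for large $i$, a contradiction.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thmA}]
Let $u_j\to u$ in $L^1_\loc$ and $E_{\e_j}[u_j]\to E<\infty$, so that
$u\in BV(\Omega;\Z^N)$. Let $\omega\subset\subset\omega'$ (on the torus,
$\omega=\Omega$), and let $v=v_j$ be given by Lemma~\ref{lemBV}. Fix a small
$\theta$.

\textbf{Step 1. The defect is summable over the scales.}
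Extend $v$ by zero outside $\omega'$. The function $p(h)=|\{\Delta_hv\ne0\}|$ is
bounded, and $p(h)\le|h|\calH^{n-1}(J_v)\le C|h|$, with $C$ depending on $\delta$
and $\omega'$. We have $\int d(x,h)\,dx=2p(h)-p(2h)$. Hence for every $r>0$
\[
\int_{|h|>r}\int\frac{d(x,h)}{|h|^{n+1}}\,dx\,dh=2\int_{r<|h|<2r}\frac{p(h)}{|h|^{n+1}}\,dh\le C .
\]
Therefore $D(r)=r^{-n-1}\int_{|h|<r}\int d\,dx\,dh$ satisfies
$\int_0^\infty D(r)\,dr/r\le C$.

\textbf{Step 2. Choice of the scale.}
Given $r\in[\e^{1-2\delta},\e^\delta]$, choose $s\in[r/\tau,2r/\tau]$ with
$1/s\in\mathbb N$. For each $z\in s\Z^n$ with $\dist(z,\omega)<4ns$, apply
Proposition~\ref{proplocA} to $v(z+s\,\cdot)$ with $\lambda=r/s$. Scaling back
gives flat functions $w_z$. We multiply the inequalities by $s^{n-1}$ and add
them. With $\varpi_z=\varpi((\cdot-z)/s)$ and \eqref{weight} we obtain
\begin{multline}\label{sumA}
\sum_z\Big((1-\delta)\int_{J_{w_z}}\varpi_z\gamma_0\,d\calH^{n-1}
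+\frac1{\theta s}\|v-w_z\|_{L^1(z+2sQ)}\Big)\\
\le\frac1r\|k_r*v\|_{L^2(\omega'')}^2+C\theta\big(|Dv|(\omega')+m_v(Cr/\tau)\big)+CC_*D(Cr/\tau).
\end{multline}
Here $\omega\subset\subset\omega''\subset\subset\omega'$ is fixed, and $m_v$ is
computed in $\omega'$.

Since $r^{-1}\|u_j-v\|^2_{L^2(\omega')}\le C\e^\delta/\delta$, we may replace $v$ by
$\zeta u_j$ in the first term on the right, and $m_v$ by $Cm_{u_j}+o(1)$. We then
average with respect to $dr/r$ over the interval of admissible $r$, which has
measure $(1-3\delta)L$. By Lemma~\ref{lemloc}, \eqref{mu} and Step~1, there is $r$
for which the right side of \eqref{sumA} is at most
\begin{equation}\label{boundA}
\frac E{1-3\delta}+C_\delta\theta+o(1).
\end{equation}

\textbf{Step 3. Gluing.}
As in \cite[Proposition 7.1]{CGM}, for $y\in sQ$ we set $w^y=w_z$ on $z+y+sQ$. The
jump set of $w^y$ is polyhedral. It consists of a part $J'$ inside the cubes and a
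part $J''$ on their faces. We claim that
\begin{equation}\label{tent}
E_0^\rel[w^y,\omega]\le\int_{J'}\gamma_0\,d\calH^{n-1}+C\int_{J''}|[w^y]|\,d\calH^{n-1}.
\end{equation}
Indeed, divide $J''$ into convex pieces with constant jump $b$, and write $b$ as a
sum of $\sum_i|b_i|$ signed unit vectors. Adding multiples of characteristic
functions moves each of these unit jumps to the lateral surface of a thin pyramid
over the piece. For generic apices these surfaces meet each other and $J_{w^y}$ in
null sets. Letting the heights tend to zero proves \eqref{tent}.

On a common face we have $|[w^y]|\le|w_z-v|+|w_{z'}-v|$. By Fubini's theorem and
\eqref{weight}, if $\theta$ is small, the average over $y$ of
\[
(1-\delta)\cdot\big(\text{right side of \eqref{tent}}\big)+s^{-1}\|w^y-v\|_{L^1(\omega)}
\]
is at most the left side of \eqref{sumA}. For a suitable $y=y_j$ we therefore have
$w^{y_j}\to u$ in $L^1(\omega)$, and $(1-\delta)E_0^\rel[w^{y_j},\omega]$ is bounded
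by \eqref{boundA}. We let $j\to\infty$, then $\theta\to0$, then $\delta\to0$, and
obtain $E_0^\rel[u,\omega]\le E$. This finishes the proof on the torus.

\textbf{Step 4. The boundary.}
Let $\Phi_\eta$ be the flow of a smooth vector field which points strictly into
$\Omega$ along $\partial\Omega$. Then $\Phi_\eta(\Omega)\subset\subset\Omega$ for
small $\eta>0$, and $\Phi_\eta\to\mathrm{id}$ in $C^1$. By \eqref{H1} and the
continuity of $\gamma_0$, composition with $\Phi_\eta$ changes $E_0$ by a factor
$1+o(1)$. Hence
$E_0^\rel[u\circ\Phi_\eta,\Omega]\le(1+o(1))E_0^\rel[u,\Phi_\eta(\Omega)]\le(1+o(1))E$.
Since $u\circ\Phi_\eta\to u$ in $L^1(\Omega)$, we conclude by lower semicontinuity.
\end{proof}

\section{Fluxes and compactness}\label{secflux}

From here to the end of Section~\ref{secconcl} we work in $\R^3$, and $p=3/4$. Let
$\square_i=\{y\in[0,1]^3:y_i=0\}$. The fluxes of a smooth divergence-free field
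$\mu$ are
\[
g_{h,i}(x)=\int_{x+h\square_i}\mu e_i\,d\calH^2,\qquad g_h=(g_{h,1},g_{h,2},g_{h,3}).
\]
This is a convolution, so it is defined for distributions as well. If
$\mu\in\calM$, the area formula shows that for almost every $x$
\[
g_{h,i}(x)=\sum_{y\in\gamma\cap(x+h\square_i)}b(y)\sign(t(y)\cdot e_i)\in\calB .
\]
We write $|g_h|^p=\sum_i|g_{h,i}|^p$ and $a_h=h^{-2}|g_h|^p$. The area formula also
gives
\begin{equation}\label{amass}
\int a_h\,dx\le C\int_\gamma|b|^p\,d\calH^1\le C\int_\gamma|b|\,d\calH^1 .
\end{equation}

We use three linear identities, which are clear for smooth fields and extend by
mollification.
\begin{enumerate}
\item[(F1)] The flux through a square is the sum of the fluxes through its four
quarters.
\item[(F2)] If $h=2^{-l}s$ with $l\ge0$, then $\Delta_{he_m}g_{s,i}$ is a sum of at
most $4s/h$ terms $\pm g_{h,i'}(\cdot+z)$ with $|z|\le2s$. For $m\ne i$ these are
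the fluxes through two strips. For $m=i$ they are the fluxes through the four side
walls of a thin box, because $\Div\mu=0$.
\item[(F3)] With $\Pi_h=h^{-3}\chi_{-hQ}$ one has
$(\mu*\Pi_h)e_i=h^{-3}\int_0^hg_{h,i}(\cdot+\rho e_i)\,d\rho$.
\end{enumerate}
By (F1), the defect
\[
d_h(x)=h^{-2}\sum_i\Big(\sum_{\text{quarters }f\text{ of }x+h\square_i}
|\text{flux through }f|^p-|g_{h,i}(x)|^p\Big)
\]
is nonnegative. It vanishes exactly when each of the three squares has at most one
quarter with nonzero flux.

The same definitions can be made in any orthonormal frame. We fix a dense sequence
of frames, beginning with the standard one. We denote by $\bar a_h$ and $\bar d_h$
the sums of the corresponding $a_h$ and $d_h$ with weights $2^{-m}$, $m\ge1$.

Sums over $h$ below always run over dyadic fractions of the largest scale present.
The first lemma is an embedding of Besov type.

\begin{lemma}\label{lemosc}
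Let $\mu\in\calM$ and $\sigma=2^{-l}s$ with $l\ge0$. Consider a family of
coordinate cubes $q$ of side $\sigma$ with bounded overlap. Let $V$ be the
$4s$-neighbourhood of their union, and set
$T=\sum_{h\le\sigma}h^{1/4}\int_Va_h\,dx$. Then
\[
\sum_q\inf_c\|g_s-c\|_{L^1(q)}^p\le CsT,\qquad\text{and if }\sigma=s,\text{ then }\quad
\sum_q\|g_s\|_{L^1(q)}^p\le CsT .
\]
\end{lemma}
\begin{proof}
Let $f=g_s$ and $q=\sigma Q$. For $y\in-\sigma Q$ and $h\le2\sigma$ set
$f_h(x)=f(y+h\lfloor(x-y)/h\rfloor)$. On $q$ we have $f_{2\sigma}=f(y)$. The average
over $y$ of $\|f_h-f\|_{L^1(q)}$ tends to zero with $h$. So for almost every $y$ a
subsequence of $f_h$ converges to $f$, and
\[
\|f-f(y)\|_{L^1(q)}^p\le\sum_{h\le\sigma}\|f_h-f_{2h}\|^p_{L^1(q)} .
\]
On each cell of side $h$ the function $f_h-f_{2h}$ is constant, and it is a sum of
at most three differences $\Delta_{he_m}f$ taken at neighbouring points of
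$y+h\Z^3$. We use the subadditivity of $t\mapsto t^p$ and average over $y$. The
average of $\|f-f(y)\|^p_{L^1(q)}$ is then at most
\[
C\sum_{h\le\sigma}h^{3p-3}\sum_m\int_{(-\sigma,2\sigma)^3}|\Delta_{he_m}f|^p\,dx .
\]
Sum over the cubes and apply (F2). The term with index $h$ is bounded by
$Ch^{3p-3}(s/h)h^2\int_Va_h=Csh^{1/4}\int_Va_h$. This proves the first estimate.
If $\sigma=s$, the averages of $\|f(y)\|_{L^1(q)}^p=s^{3p}|f(y)|^p$ add up to at
most $Cs^{5/4}\int_Va_s$, which gives the second.
\end{proof}

\begin{lemma}\label{lemcomp}
Let $V$ be bounded and open, let $V^*$ be its $10s$-neighbourhood, and let
$\mu_j\in\calM$ be defined in its $20s$-neighbourhood. Let
$T_j(\sigma)=\sum_{h\le\sigma}h^{1/4}\int_{V^*}\bar a_h\,dx$, computed for $\mu_j$.
Assume that $T_j(s)$ is bounded and $\lim_{\sigma\to0}\limsup_jT_j(\sigma)=0$. Then
a subsequence of $\mu_j$ converges in $\|\cdot\|_V$, and its fluxes $g_h$ converge
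in $L^1(V)$ for each dyadic $h\le s$ and each of the frames.
\end{lemma}
\begin{proof}
Let $V'$ be the $2s$-neighbourhood of $V$, and fix a frame. By Lemma~\ref{lemosc}
and the inclusion $\ell^p\subset\ell^1$, we have
$\|g_h\|_{L^1(V')}\le C(hT_j(s))^{4/3}$. In the same way, $g_h$ lies within
distance $C(hT_j(\sigma))^{4/3}$ of a function that is constant on the cubes of a
grid of size $\sigma$. So $g_h$ is precompact in $L^1(V')$. By (F3),
$\mu_j*\Pi_h$ is precompact in $L^1(V)$.

The kernel $\Pi_{2h}$ is the mean of eight translates of $\Pi_h$. Hence
\[
\|\mu_j*\Pi_{2h}-\mu_j*\Pi_h\|_V\le Ch^{-1}\|g_h\|_{L^1(V')}\le Ch^{1/3}T_j(s)^{4/3}.
\]
Summing over $h$ gives $\|\mu_j-\mu_j*\Pi_\sigma\|_V\le C\sigma^{1/3}$, uniformly
in $j$. A diagonal argument concludes the proof.
\end{proof}

\section{Control of the fluxes with the elastic energy}\label{seccoerc}

Let $\mu_j$ be as in Theorem~\ref{thmC} and put $M=1+|\mu_j|(\Omega)$. Then
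$\e^cM\to0$ for every $c>0$. Choose an admissible $\beta=\beta_j$ with energy at
most $W_\e(\mu_j)+1$, and extend its symmetric part $\beta^\sym$ by zero to $\R^3$.
Fix $\rho>0$ and set
\[
U_h=\{x\in\Omega:\dist(x,\partial\Omega)>\rho+100h\},\qquad P(h)=\int_{U_h}\bar a_h\,dx .
\]
The definition of $d_h$ and \eqref{amass} give
\begin{equation}\label{mono}
0\le\int_{U_h}\bar d_h\,dx\le P(h/2)-P(h),\qquad P(h)\le CM .
\end{equation}

\begin{proposition}\label{propcoerc}
For large $j$ one has $P(h)\le C/\delta$ for all $h\in[\e^{1-\delta},1]$.
\end{proposition}
\begin{proof}
We argue in one frame, with constants independent of the frame. In this proof
$P(h)$ stands for $\int_{U_h}a_h$, which also satisfies \eqref{mono}.

\textbf{Step 1. Comparison of two scales.}
Let $\sigma=2^{-r}s$ with $r\ge1$, and suppose that $\tau=\sigma/16\ge\e$. We claim
that
\begin{equation}\label{onestep}
P(s)\le C_0\sum_{h\le\sigma}(h/s)^{1/4}P(h)+C4^r\tau^2\|D(\beta^\sym*\varphi_\tau)\|_{L^2}^2 ,
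\end{equation}
with $C_0$ independent of $r$. Put $T=\sum_{h\le\sigma}h^{1/4}P(h)$. All points
used below lie within distance $10s$ of $U_s$, and hence in $U_h$ for every
$h\le\sigma$.

Let $\tilde\beta=\beta*\Pi_\tau*\varphi_\tau$. Then $\curl\tilde\beta=\mu*\Theta$,
where $\Theta=\varphi_\e*\Pi_\tau*\varphi_\tau$ is a probability density supported
in $B_{\sigma/4}$ and bounded by $C\sigma^{-3}$. A tensor with three indices that
is skew in the first two and symmetric in the last two vanishes. Applied to
$\partial_k\tilde\beta_{il}$, this shows that
\[
|D\tilde\beta|\le C|D\tilde\beta^\sym|+C|\mu*\Theta| .
\]
By Stokes' theorem, $(g_{s,i}*\Theta)(x)$ is the circulation of
$\tilde\beta-\tilde\beta(x)$ around $x+s\square_i$. Let $\Sigma_x$ be the union of
the boundaries of the three squares. Then $|g_s|\le C(X+Y+Z)$, where
\[
X(x)=s\int_{\Sigma_x}|D\tilde\beta^\sym|\,d\calH^1,\qquad
Y(x)=s\int_{\Sigma_x}|\mu*\Theta|\,d\calH^1,\qquad Z=|g_s-g_s*\Theta| .
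\]
Nonzero values of $g_s$ are bounded away from zero. Distinguishing whether or not
$X$ is the largest of the three terms, we get
\begin{equation}\label{XYZ}
|g_s|^p\le C(X^2+Y^p+Z^p).
\end{equation}

For the first term, the Cauchy--Schwarz inequality gives
$\int_{U_s}X^2\le Cs^4\|D(\beta^\sym*\varphi_\tau)\|^2_{L^2}$.

For the second, let $H(x)=\|g_\tau\|_{L^1(B_{4\tau}(x))}$. By (F3) we have
$|\mu*\Theta|\le C\tau^{-5}H(x)$ on $B_\tau(x)$. Cutting $\Sigma_x$ into pieces of
length $\tau$, we bound $Y(x)$ by a sum of $Cs/\tau$ terms $Cs\tau^{-4}H(x+z)$. The
second estimate of Lemma~\ref{lemosc}, at scale $\tau$, gives
$\int H^p\le C\tau^4T$. Therefore
\[
\int_{U_s}Y^p\,dx\le C(s\tau^{-4})^{3/4}\,\frac s\tau\,\tau^4T=Cs^{7/4}T .
\]
This is where we gain from $p<1$.

For the third term, let $q'$ be a cube of side $\sigma/2$ and $q$ the concentric
cube of side $\sigma$. H\"older's inequality and the bound on $\Theta$ give
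$\int_{q'}Z^p\le C\sigma^{3-3p}\inf_c\|g_s-c\|_{L^1(q)}^p$. By Lemma~\ref{lemosc},
$\int_{U_s}Z^p\le C\sigma^{3/4}sT\le Cs^{7/4}T$. Integrating \eqref{XYZ} and
dividing by $s^2$ proves \eqref{onestep}.

\textbf{Step 2. Summation over the scales.}
Fix $r$ with $C_0\sum_{l\ge r}2^{-l/8}\le1/2$. Let $h_0\in(1/2,1]$ and
$P_k=P(2^{-k}h_0)$. Then \eqref{onestep} reads
\[
P_k\le C_0\sum_{l\ge r}2^{-l/4}P_{k+l}+\mathcal E_k\qquad\text{for }0\le k\le k_* ,
\]
where $2^{-k_*}$ is comparable to $\e$. By Plancherel's theorem,
$\sum_k\mathcal E_k\le C\|\beta^\sym\|_{L^2}^2\le CL$.

Choose $m$ with $2^{-m}$ comparable to $\e^{1-\delta/2}$, and let
$w_k=\min\{1,2^{-(k-m)/8}\}$. Then $w_k\le2^{l/8}w_{k+l}$. Multiplying by $w_k$ and
summing, we find
\[
\sum_{k\le k_*}w_kP_k\le\frac12\sum_{k\ge0}w_kP_k+CL .
\]
By \eqref{mono}, $\sum_{k>k_*}w_kP_k\le CM\e^{\delta/16}\to0$. Hence
$\sum_{k\le m}P_k\le CL$. The sequence $P_k$ is nondecreasing, so
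$P_k\le CL/(m-k)$ for $k<m$. If $2^{-k}h_0\ge\e^{1-\delta}$, then
$m-k\ge c\delta L$.
\end{proof}

The proposition and \eqref{mono} give
$\sum_{h\le\sigma}h^{1/4}P(h)\le C_\delta\sigma^{1/4}+o(1)$. Since $\rho$ is
arbitrary, Lemma~\ref{lemcomp} shows that a subsequence of $\mu_j$ converges to a
distribution $\mu$ on $\Omega$. We keep this subsequence.

\section{Local approximation by straight dislocations}\label{seclocal}

We first identify the configurations without defect. In this section $h$ runs over
the powers of two with $h\le16$.

\begin{lemma}\label{lemline}
Let $\mu$ be a divergence-free distribution in $B_{100}$. Suppose that in all the
frames its fluxes $g_h$ are integrable in $B_{70}$ and take values in $\calB^3$,
and that $\bar d_h=0$ almost everywhere in $B_{70}$ for all $h$. Then in $B_6$ we
have $\mu=b\otimes t\,\calH^1\LL\ell$ for a line $\ell$ with direction $t$ and some
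$b\in\calB$.
\end{lemma}
\begin{proof}
Almost every square under consideration has, in each generation, at most one dyadic
subsquare with nonzero flux. Hence
$h^{-2}\|g_h\|_{L^1(B_{42})}\le C\|g_1\|_{L^1(B_{45})}$ for $h\le1$. By (F3), $\mu$
is a finite measure in $B_{40}$.

The fluxes are then the values on squares of the slices of $\mu$ by planes. Apply
the property above to a generic square of side $16$ containing a plane section of
$B_7$. We find that for each normal belonging to one of the frames, almost every
slice is, in $B_7$, a single Dirac mass with weight in $\calB$ (possibly zero).

Choose $r\in(6,7)$ such that $\mu\LL B_r$ has boundary of finite mass. By
Remark~\ref{known}(d), $\mu\LL B_r$ is rectifiable. Its multiplicities can be read
off from the slices, so they lie in $\calB$. Its components in a basis of $\calB$
are sums, without cancellation, of simple curves which are closed or end on
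$\partial B_r$.

Almost every plane with one of the above normals meets the union of these curves in
at most one point. So the height in that direction is monotone along each curve.
The normals are dense, so each curve is monotone in every direction, and is
therefore a chord. Two different chords are cut in two different points by an open
set of planes. Hence there is at most one chord. Its multiplicity is constant
because $\Div\mu=0$.
\end{proof}

From now on $k\in C_c^\infty(B_1)$ is a fixed scalar radial function with mean zero
and $\int_0^\infty|\hat k(r\xi)|^2\,dr/r=1$ for $\xi\ne0$. Then
\begin{equation}\label{calderon}
\int_0^\infty\int_{\R^3}|\beta^\sym*k_r|_\C^2\,dx\,\frac{dr}r=\int_{\R^3}|\beta^\sym|_\C^2\,dx,\qquad
\int_{t^\perp}|\beta_{b,t}*k|_\C^2\,d\calH^2=\psi_0(b,t).
\end{equation}
Both identities follow from Plancherel's theorem. For the second we use that in the
plane the Fourier transform of $e^{im\theta}/|x|$ is
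$2\pi(-i)^{|m|}e^{im\theta}/|\xi|$.

\begin{lemma}\label{lemenergy}
For $b\in\calB$ and $\theta>0$ the following holds for all small $\tau$. If $\ell$
is a line with direction $t$ and $\curl\beta=(b\otimes t\,\calH^1\LL\ell)*k_\tau$
in $2Q$, then
\[
\int\varpi|\beta|_\C^2\,dx\ge\psi_0(b,t)\int_\ell\varpi\,d\calH^1-\theta .
\]
\end{lemma}
\begin{proof}
Suppose that $(\tau_i,\ell_i,\beta_i)$ are counterexamples with $\tau_i\to0$. The
lines meet $2Q$, so we may assume $\ell_i\to\ell$. Let $\beta_i^0$ be the strain
of the straight dislocation on $\ell_i$, convolved with $k_{\tau_i}$. Then
$\Div\C\beta^0_i=0$. Since $k$ has mean zero,
$|\beta_i^0|\le C\tau_i(\tau_i+\dist(\cdot,\ell_i))^{-2}$. Together with
\eqref{calderon} this shows that $\beta_i^0\rightharpoonup0$ in $L^2(2Q)$ and that
$|\beta_i^0|_\C^2\,dx$ converges weakly to $\psi_0(b,t)\calH^1\LL\ell$.

For $\eta>0$ the weight $\varpi'=(\varpi-\eta)_+$ is supported in a cube
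$V\subset\subset2Q$. Write $\beta_i=\beta_i^0+Du_i$. The symmetric part of $Du_i$
is bounded in $L^2(V)$. By Korn's inequality, $u_i$ is precompact in $L^2(V)$ after
subtracting infinitesimal rigid motions, which do not affect the energy. Expanding
the square and integrating by parts,
\[
\int\varpi|\beta_i|_\C^2\,dx\ge\int\varpi'|\beta_i^0|_\C^2\,dx-\int(\C\beta_i^0D\varpi')\cdot u_i\,dx
\longrightarrow\psi_0(b,t)\int_\ell\varpi'\,d\calH^1 .
\]
For small $\eta$ this is a contradiction.
\end{proof}

We now associate to $\mu\in\calM$ and to almost every coordinate cube $q$ a
polygonal \emph{star}. Let $b_f$ be the outward flux through a face $f$ of $q$, so
that $\sum_fb_f=0$. If $b_f\ne0$, then some quarter of $f$ has nonzero flux. Take
the first such quarter in a fixed order, and iterate. The resulting squares shrink
to a point $x_f\in f$, which depends only on $f$ and $\mu$. Let $x_q$ be the mean
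of these points.

The star consists of the oriented segments from $x_q$ to $x_f$ with multiplicities
$b_f$. It is empty if all $b_f$ vanish. The stars of the cubes of a grid add up to
a divergence-free measure. Given $K\ge1$, let $\Lambda(x)$ be the integral of
$\min\{\psi_0,K\}$ over the star of $x+Q$. With $R=300$ we set
\[
\calA=\sum_hh^{1/8}\int_{B_R}\bar a_h\,dx,\qquad\calD=\sum_hh\int_{B_R}\bar d_h\,dx .
\]

\begin{proposition}\label{proplocB}
For $K\ge1$ and $\theta>0$ there are $\tau\in(0,1)$ and $C_*$ with the following
property. If $\mu\in\calM(B_{2R})$, $\e\le1/C_*$ and
$\curl\beta=\mu*\varphi_\e*k_\tau$ in $2Q$, then
\[
\int_Q\Lambda\,dx\le\int\varpi|\beta|_\C^2\,dx+\theta\calA+C_*\calD .
\]
\end{proposition}
\begin{proof}
We have $\Lambda\le11K$, so the assertion holds if $\calA\ge A_1:=11K/\theta$.
Moreover $\Lambda(x)=0$ unless one of the six fluxes of $x+Q$ is nonzero. By
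Lemma~\ref{lemosc},
\[
\int_Q\Lambda\,dx\le CK\|g_1\|_{L^1(B_{10})}\le CK\calA^{4/3}.
\]
So the assertion also holds if $\calA\le A_0$, for a small $A_0>0$.

If a straight dislocation meets $2Q$ and satisfies
$\|g_1\|_{L^1(B_6)}\le CA_1^{4/3}$, then its Burgers vector belongs to a finite
set. Choose $\tau$ such that Lemma~\ref{lemenergy} holds for all these vectors,
with tolerance $\theta A_0/2$.

If no $C_*$ works, there are $\mu_i$, $\beta_i$ and $\e_i\to0$ with
$\calA_i\le A_1$, $\calD_i\to0$ and
\begin{equation}\label{contra}
\int_Q\Lambda_i\,dx>\int\varpi|\beta_i|_\C^2\,dx+\theta A_0 .
\end{equation}
We apply Lemma~\ref{lemcomp} with $s=16$ and $V=B_{100}$; this is possible because
$T_i(\sigma)\le\sigma^{1/8}A_1$. Along a subsequence, $\mu_i$ converges and all
fluxes converge in $L^1$ and almost everywhere. By Fatou's lemma the limit has no
defect. By Lemma~\ref{lemline} it equals $b\otimes t\,\calH^1\LL\ell$ in $B_6$.

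For almost every $x\in Q$, the flux through each dyadic subsquare of each face of
$x+Q$ converges, and being lattice-valued it is eventually constant. So the points
$x_f$ converge to the points where $\ell$ crosses the faces, and $x_q$ converges to
their midpoint. By dominated convergence and \eqref{weight},
\[
\int_Q\Lambda_i\,dx\to\min\{\psi_0(b,t),K\}\int_\ell\varpi\,d\calH^1 .
\]
By \eqref{contra}, the line $\ell$ meets $2Q$.

Finally, $\curl\beta_i\to(b\otimes t\,\calH^1\LL\ell)*k_\tau$ uniformly in $2Q$. By
Poincar\'e's lemma we can correct $\beta_i$ by fields tending uniformly to zero so
that equality holds. Then Lemma~\ref{lemenergy} contradicts \eqref{contra}.
\end{proof}

\section{Global construction and conclusion of the proof}\label{secconcl}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $\omega\subset\subset\omega'\subset\subset\Omega$ be Lipschitz sets, and choose
$\rho<\dist(\omega',\partial\Omega)$ in Section~\ref{seccoerc}. We construct
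measures in $\calM(\omega)$ which converge to $\mu$ and whose line energy is
asymptotically at most $W$.

\textbf{Step 1. Choice of the scale.}
Fix $K$ and $\theta$, and let $s\in[\e^{1-2\delta},\e^\delta]$. For $y\in sQ$, let
$S^y$ be the sum of the stars of $\mu_j$ in the cubes $z+y+sQ$, where $z\in s\Z^3$
and $\dist(z,\omega')<4s$. It is divergence-free in $\omega'$. Let $X(y)$ be the
integral of $\min\{\psi_0,K\}$ over $S^y$.

For each $z$ we rescale by $x\mapsto z+sx$, keeping the multiplicities. We apply
Proposition~\ref{proplocB} to the field $s(\beta*k_{\tau s})(z+s\,\cdot)$, with
$\e/s\le\e^{2\delta}$ in place of $\e$. We multiply by $s$ and sum over $z$. By
\eqref{weight} and \eqref{mono},
\begin{multline*}
s^{-3}\int_{sQ}X\,dy\le\int_{\R^3}|\beta^\sym*k_{\tau s}|_\C^2\,dx+C\theta\sum_{h\le16}h^{1/8}P(hs)\\
+CC_*\sum_{h\le16}h\big(P(hs/2)-P(hs)\big).
\end{multline*}
We have $P(hs/2)\le C/\delta$ for $h\ge2\e^\delta$ by
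Proposition~\ref{propcoerc}, and $P\le CM$ always. So the second term on the right
is at most $C\theta/\delta+o(1)$.

We now integrate with respect to $ds/s$. The first term is controlled by
\eqref{calderon}. In the third term the integrals telescope, and their sum is at
most $CC_*(1/\delta+\e^\delta M)=o(L)$. Hence there is $s=s_j$ for which the average
of $X$ is at most $W/(1-3\delta)+C\theta/\delta+o(1)$. By a diagonal argument we
may let $K=K_j\to\infty$ and $\theta=\theta_j\to0$, so that
\[
s^{-3}\int_{sQ}X\,dy\le\frac W{1-3\delta}+o(1).
\]

\textbf{Step 2. Choice of the grid.}
Let $Y(y)$ be the integral of $|b|^p$ over $S^y$. Let
$Z(y)=s\sum_f\sum_{x\in\gamma\cap f}|b(x)|$, where $f$ runs over the faces of our
cubes and $\gamma$, $b$ refer to $\mu_j$. The average of $Y$ is at most
$CP(s)\le C/\delta$, and the average of $Z$ is at most $CM$. Fix $\eta>0$ and choose
$y$ such that $X+\eta(Y+Z/M)$ does not exceed its average. For $S_j=S^y$ we then
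have
\begin{equation}\label{choice}
X\le\frac W{1-3\delta}+C_\delta\eta+o(1),\qquad Y\le C_{\delta,\eta},\qquad
|S_j|(\R^3)\le CZ\le C_{\delta,\eta}M .
\end{equation}

We claim that $S_j-\mu_j\to0$ as distributions in $\omega'$. Let $q$ be one of the
cubes, and choose $x_f\in f$ arbitrarily on the faces with $b_f=0$. Testing the
condition of zero divergence in $q$ with affine functions gives
\[
(\mu_j-S_j)(q)=\sum_{f\subset\partial q}m_{f,q},\qquad
m_{f,q}=\sum_{x\in\gamma\cap f}\pm b(x)\otimes(x-x_f),
\]
where the sign is that of the outward crossing. For the two cubes sharing $f$, the
values of $m_{f,q}$ are opposite. Also $\sum_{q,f}|m_{f,q}|\le CZ$. Let $\zeta$ be a
test function. Replacing $\zeta$ on each cube by its value at the centre and
summing by parts, we obtain
\[
|\langle\mu_j-S_j,\zeta\rangle|\le Cs\|D\zeta\|_\infty(M+Z)\le C_{\delta,\eta}\,\e^\delta M\|D\zeta\|_\infty\to0 .
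\]

\textbf{Step 3. Removal of the large multiplicities.}
Call a segment of $S_j$ \emph{heavy} if $\psi_0>K$ on it. By \eqref{choice}, the
heavy segments have total length at most $C/K$, and the other segments have total
mass at most $C$.

Cover the heavy segments by finitely many closed balls whose radii add up to at
most $C/K$. Whenever two balls meet, replace them by a ball that contains both and
whose radius is the sum of their radii. Between such mergings, let all radii grow
according to $r'=r$, for times in $[0,\frac12\ln K]$. The sum of the radii stays
below $CK^{-1/2}$. The annuli swept out are disjoint and contain no heavy segments.
By the coarea formula there is a time at which the disjoint balls $B^i$, of radii
$r_i$, are transversal to $S_j$ and satisfy
\[
\sum_ir_i\sum_{x\in\partial B^i\cap\,\mathrm{supp}\,S_j}|b(x)|\le\frac C{\ln K}.
\]

For large $j$, every ball that meets $\overline\omega$ lies in $\omega'$. In each of
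these balls we replace $S_j$ by the radial segments that join the centre to the
crossing points and carry their multiplicities. The result $S_j'$ belongs to
$\calM(\omega)$ and has no heavy segments of $S_j$ left in $\omega$. By
Remark~\ref{known}(a),
\begin{equation}\label{final}
c|S_j'|(\omega)\le F_0^\rel[S_j',\omega]\le X+\frac C{\ln K}.
\end{equation}

The difference $S_j-S_j'$ belongs to $\calM(\R^3)$, and the integral of $|b|^p$ over
it is bounded. By \eqref{amass}, Lemma~\ref{lemcomp} applies to it. Its fluxes
$g_h$ vanish outside a set of measure at most $C\sum_ir_i\to0$. So every limit point
has vanishing fluxes, and is zero by (F3). Thus $S_j'\to\mu$ as distributions in
$\omega$.

\textbf{Step 4. Conclusion.}
By \eqref{choice}, \eqref{final} and Remark~\ref{known}(a), we have
$\mu\in\calM(\omega)$ and
\[
F_0^\rel[\mu,\omega]\le\frac W{1-3\delta}+C_\delta\eta .
\]
We let $\eta\to0$, then $\delta\to0$, and finally exhaust $\Omega$ by sets $\omega$.
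Since $c|\mu|(\omega)\le W$ for all $\omega$, the measure $\mu$ is finite in
$\Omega$.
\end{proof}

Under the assumption of Theorem~\ref{thmB}(i), a bound on $F_{\e_j}[\mu_j]$ implies
$|\mu_j|(\Omega)\le CL_j/\kappa_{\e_j}=\e_j^{-o(1)}$. So Theorem~\ref{thmC} gives
compactness and the lower bound.

\section{Upper bounds}\label{secupper}

In both problems the $\Gamma$-upper limit is lower semicontinuous. It is therefore
enough to bound it by the unrelaxed energy.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thmA}]
Let $E_0[u,\Omega]<\infty$. By componentwise truncation and dominated convergence we
may assume that $u$ is bounded. Extend $u$ by zero if $\Omega$ is a domain, and let
$u_\e$ be a mollification of $u$ at scale $\e$. Then
\[
\|u_\e-u\|_{L^2}^2\le C\e,\qquad\|\Delta_zu\|_{L^2}^2\le C|z|,\qquad
\|\Delta_zu_\e\|_{L^2}^2\le C|z|^2/\e .
\]
So the potential term is bounded. The contributions to $I(u_\e)$ from $|x-y|<\e$
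and from $|x-y|>1$ are bounded as well. In the remaining range, replacing $u_\e$ by
$u$ costs at most $C\int_{|z|>\e}|z|^{-n-1}(\e|z|)^{1/2}dz\le C$. Hence
\[
I(u_\e)=\int_\e^1\int_{S^{n-1}}\Big(\frac1r\int_{\Omega\cap(\Omega-r\theta)}
\hat\Gamma(\theta)\Delta_{r\theta}u\cdot\Delta_{r\theta}u\,dx\Big)d\calH^{n-1}(\theta)\,\frac{dr}r+O(1).
\]
The bracket is bounded. On almost every line in direction $\theta$, the functions
$u$ and $\chi_\Omega$ have finitely many jumps. By slicing and dominated
convergence, the bracket tends to
$\int_{J_u\cap\Omega}|\theta\cdot\nu|\,\hat\Gamma(\theta)[u]\cdot[u]\,d\calH^{n-1}$
as $r\to0$. Thus $E_\e[u_\e]\to E_0[u,\Omega]$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thmB}(i)]
The argument is of the same kind as in \cite{CGO,CGMas}. We first show that every
$\mu\in\calM(\Omega)$ is a limit of polygonal measures $S_i\in\calM(\R^3)$ with
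\begin{equation}\label{dense}
\limsup_iF_0[S_i,\overline\Omega]\le F_0^\rel[\mu,\Omega].
\end{equation}
By Remark~\ref{known}(a) it suffices to obtain $F_0[\mu,\Omega]$ on the right. For
large $\lambda$, the function $\psi^\lambda=\min\{\psi_0,\lambda|b|\}$ is Lipschitz
in $b\in\calB$, and it equals $\lambda|b|$ for all but finitely many $b$. By
Remark~\ref{known}(b) there are polygonal $S_i\to\mu$ whose $\psi^\lambda$-energy in
$\overline\Omega$ is at most $F_0[\mu,\Omega]+o(1)$. On each segment with
$\lambda|b|<\psi_0(b,t)$, write $b$ as a sum of at most $C|b|$ signed basis vectors
of $\calB$. Replace the segment by as many nearby broken lines with the same
endpoints, in general position. For large $\lambda$ this proves \eqref{dense}.

Now let $S\in\calM(\R^3)$ be polygonal, with support $\gamma$, and let $\beta=G*S$.
Let $d_\gamma$ be the distance from $\gamma$ and $d_0$ the distance from its
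vertices. By Remark~\ref{known}(c), $|\beta|\le C/d_\gamma$ and
$|D\beta|\le C/d_\gamma^2$. Where $d_\gamma\le cd_0$, the field $\beta$ differs by at
most $C/d_0$ from the strain of the straight dislocation containing the nearest
segment. The function $1/d_0$ is locally square integrable. Integrating in
cylindrical coordinates around the segments gives
\begin{equation}\label{polyen}
\int_\Omega|\beta*\varphi_r|_\C^2\,dx\le\big(F_0[S,\overline\Omega]+o(1)\big)\ln\frac1r
\qquad\text{as }r\to0 .
\end{equation}
Taking $r=\e$, we get $\limsup_\e F_\e[S]\le F_0[S,\overline\Omega]$. Together with
\eqref{dense} this completes the proof of Theorem~\ref{thmB}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}(ii)]
By \eqref{dense} it suffices to approximate a polygonal $S$ as above. We use many
small loops to spread $S$ over a tube of radius $r=\e^{1-a/3}$.

Since $\Div S=0$, we have $S*\varphi_r-S=\curl\alpha$, where, row by row,
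\[
\alpha=\int\varphi_r(z)\int_0^1z\times S(\cdot-\lambda z)\,d\lambda\,dz .
\]
Here $|\alpha|\le C|S|*(|\cdot|^{-2}\chi_{B_r})$. So $\alpha$ is supported in
$\{d_\gamma\le r\}$ and $|\alpha|\le C/d_\gamma$.

Let $h=\e/L$ and let $b_1,b_2,b_3$ be a basis of $\calB$. For each cube $q$ of a
grid of size $h$, write $\int_q\alpha\,dx=\sum_{i,l}c_{il}\,b_i\otimes e_l$. Then
$|c_{il}|\le Ch^2$. Replace $\alpha\chi_q$ by
\[
\sum_{i,l}\sign(c_{il})\,b_i\otimes e_l\,\calH^2\LL f_{il},
\]
where $f_{il}$ is a square of area $|c_{il}|$, normal to $e_l$ and centred at the
centre of $q$. Call the resulting measure $\alpha'$.

The measure $\mu_\e=S+\curl\alpha'$ belongs to $\calM(\R^3)$. It converges to $S$,
because $|\alpha'|(\R^3)\le C\|\alpha\|_{L^1}\le Cr$. At most $Cr^2/h^3$ cubes
contribute, each with loops of length at most $Ch$. So for small $\e$
\[
|\mu_\e|(\R^3)\le C(r/h)^2=C\e^{-2a/3}L^2\le\e^{-a},
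\]
and the core term in $F_{\e_j}$ tends to zero.

The field $\beta_\e=\beta*\varphi_r*\varphi_\e+(\alpha'-\alpha)*\varphi_\e$
satisfies $\curl\beta_\e=\mu_\e*\varphi_\e$. On each cube, $\alpha'$ and $\alpha$
have the same integral, so
\[
|(\alpha'-\alpha)*\varphi_\e|\le C\,\frac h\e\,\frac{\chi_{\{d_\gamma\le2r\}}}{\e+d_\gamma}.
\]
The square of the $L^2$ norm of this term is at most $C/L$. By Jensen's inequality
and \eqref{polyen},
\[
W_\e(\mu_\e)\le\big(F_0[S,\overline\Omega]+o(1)\big)\ln\frac1r+o(L)
=\big((1-a/3)F_0[S,\overline\Omega]+o(1)\big)L .\qedhere
\]
\end{proof}

\end{document}
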